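\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title{Critical points of the entropy of Anosov systems\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saghin, Valenzuela-Henr\'iquez and V\'asquez \cite{SVV} showed that the metric entropy of area preserving Anosov diffeomorphisms of the two-torus has no critical point besides its maxima. We prove this in every dimension, both for volume preserving Anosov diffeomorphisms and for SRB measures of hyperbolic attractors, and we give a version for Anosov flows. More generally, the integrated Lyapunov exponents of center bunched partially hyperbolic diffeomorphisms are differentiable, and at a critical point the corresponding Jacobian is cohomologous to a constant. The proofs adapt the space-split decomposition of a perturbation \cite{CJ}. We also exhibit a saddle point of the strong unstable exponent, which answers a question from \cite{SVV}.
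\end{abstract}

\section{Introduction}

The \emph{metric entropy} of an Anosov diffeomorphism, computed for its physical measure, varies smoothly with the map. It is bounded above by the topological entropy, which does not change under perturbation. Any map for which the two entropies agree is therefore a critical point of the metric entropy. The problem we consider is whether there are other critical points.

This problem arises in the study of the flexibility of Lyapunov exponents, where the known constructions in the Anosov class mostly lower the entropy \cite{HJJ,BKR}, and one would like to know when it can be raised. It also arises in statistical mechanics. Jiang \cite{J21,J24} proposed a dynamical form of the second law of thermodynamics, in which the entropy of the SRB measure increases to its maximum along its gradient flow, and he established it for measure preserving expanding maps of the circle. Such a law can hold for Anosov systems only if there is no other critical point.

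We show that there is none, in any dimension. Our starting point is the analysis by Chandramoorthy and J\'ez\'equel \cite{CJ} of the space-split sensitivity algorithm of Chandramoorthy and Wang \cite{CW}, which was designed for the numerical computation of linear response. We review what was known in \S\ref{ss:known} and state our results in \S\ref{ss:results}.

\subsection{Variation of the entropy of Anosov diffeomorphisms}\label{ss:known}

Let $M$ be a closed connected Riemannian manifold of dimension $d$, with a smooth volume $m$ of total mass one. Divergences are taken with respect to $m$, and $\Diff^2_m(M)$ is the space of $C^2$ diffeomorphisms preserving $m$. For $f\in\Diff^2_m(M)$ and a continuous invariant subbundle $B$ of $TM$, put
\[
\varphi_{f,B}=\log|\det Df|_B|,\qquad \Lambda_B(f)=\int\varphi_{f,B}\dm .
\]
A function is \emph{cohomologous to a constant} if it equals $c+w-w\circ f$ with $c\in\R$ and $w$ H\"older continuous. When $f$ is Anosov we write $\varphi^u=\varphi_{f,E^u}$. Pesin's formula, the variational principle and Ruelle's inequality (see \cite{BP,KH}) give
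\begin{equation}\label{eq:pesin}
\int\varphi^u\dm=h_m(f)\le \htop(f)\le\sup_\eta\int\varphi^u\,\mathrm{d}\eta ,
\end{equation}
where $\eta$ runs over the invariant probability measures.

Let $\Phi^X_t$ denote the flow of a vector field $X$. For a function $\Lambda$ defined near $f$ in $\Diff^2_m(M)$, set
\[
\|\mathrm{d}_f\Lambda\|=\sup\Big\{\tfrac{\mathrm{d}}{\mathrm{d}t}\Lambda(\Phi^X_t\circ f)\big|_{t=0}\ :\ X\text{ smooth},\ \Div X=0,\ \|X\|_{H^1}\le1\Big\},
\]
provided that these derivatives exist. We call $f$ \emph{critical} for $\Lambda$ if $\|\mathrm{d}_f\Lambda\|=0$.

The differentiability of the entropy of uniformly hyperbolic systems is classical \cite{Con,R97}. Beyond that setting, first and second variations of Lyapunov exponents were computed at algebraic systems by Shub and Wilkinson \cite{SW}, Ruelle \cite{R03} and Dolgopyat \cite{Dol}. The closest work to ours is \cite{SVV}. It is shown there that $\Lambda_B$ is differentiable at $f$ when $B$ and its invariant complement have H\"older exponents whose sum exceeds one. Under further regularity assumptions, criticality is shown to force a product structure of the volume. This leads to the following result.

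\begin{thm}[\cite{SVV}]\label{thm:svv}
Among $C^\infty$ area preserving Anosov diffeomorphisms of the two-torus, the critical points of $h_m$ are the maps that are $C^\infty$ conjugate to linear ones.
\end{thm}

The dimension matters here because the invariant bundles of such a map are $C^1$. In higher dimension they are only H\"older continuous, possibly with very small exponents. To our knowledge the critical points had not been determined in that case, nor for general hyperbolic attractors.

\subsection{Rigidity of critical points}\label{ss:results}

The main result of this paper requires no assumption on the invariant bundles.

\begin{thm}\label{thm:main}
Let $f\in\Diff^2_m(M)$ be Anosov. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $f$ is critical for $h_m$;
\item $\varphi^u$ is cohomologous to a constant;
\item $h_m(f)=\htop(f)$;
\item $h_m$ has a local extremum at $f$.
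\end{enumerate}
Moreover, for every Anosov $f\in\Diff^2_m(M)$ there are $C,\beta>0$ such that, for all $g$ in a neighbourhood of $f$ in $\Diff^2_m(M)$,
\begin{equation}\label{eq:gradient}
\htop(g)-h_m(g)\le C\|\mathrm{d}_gh_m\|^{\beta}.
\end{equation}
\end{thm}

The same rigidity holds for dissipative systems. A transitive hyperbolic attractor persists under perturbation, so the entropy $h_{\mathrm{SRB}}$ of its SRB measure is defined for all nearby maps.

\begin{thm}\label{thm:srb}
Let $K$ be a transitive hyperbolic attractor of a $C^\infty$ diffeomorphism $f$ of $M$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\frac{\mathrm{d}}{\mathrm{d}t}h_{\mathrm{SRB}}(\Phi^X_t\circ f)|_{t=0}=0$ for every smooth vector field $X$;
\item $\varphi^u$ is cohomologous to a constant on $K$;
\item $h_{\mathrm{SRB}}(f)=\htop(f|_K)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:srb} does not imply Theorem \ref{thm:main}, in which fewer perturbations are allowed. For flows, the entropy can be changed by rescaling time, so we consider a ratio.

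\begin{thm}\label{thm:flow}
Let $Z$ be a $C^\infty$ divergence free vector field generating an Anosov flow on $M$. Then $t\mapsto (h_m/\htop)(Z+tY)$ has derivative zero at $0$ for every smooth divergence free $Y$ if and only if $h_m(Z)=\htop(Z)$.
\end{thm}

In dimension three, the last equality characterizes the flows that are differentiably conjugate to algebraic ones \cite{DLVY}. These are thus the only critical points.

Theorem \ref{thm:main} is a special case of a result on Lyapunov exponents. Write $\co(A)=\|A^{-1}\|^{-1}$. Consider a continuous invariant splitting $TM=E^u\oplus E^c\oplus E^s$, with $E^u$ and $E^s$ nonzero, such that for some metric and at every point
\begin{gather}
\|Df|_{E^s}\|<1<\co(Df|_{E^u}),\qquad \|Df|_{E^c}\|<\co(Df|_{E^u}),\label{eq:ph}\\
\|Df|_{E^s}\|\,\max(1,\|Df|_{E^c}\|)<\co(Df|_{E^c}).\label{eq:bunch}
\end{gather}
We allow $E^c=0$, and then omit the conditions that involve it. A subbundle is called \emph{bunched} if it is the bundle $E^s$ of such a splitting, either for $f$ or for $f^{-1}$. Bunched bundles persist under perturbation.

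\begin{example}\label{ex:bunched}
If $f$ is partially hyperbolic and center bunched in the sense of \cite{BW}, then $E^s$ and $E^u$ are bunched. This always happens when $\dim E^c\le1$. If $f$ is Anosov and its stable bundle has a dominated splitting $E^{ws}\oplus E^{ss}$, then $E^{ss}$ is bunched: take $E^c=E^{ws}$ and an adapted metric \cite{Gou}. The same goes for strong unstable bundles.
\end{example}

\begin{thm}\label{thm:general}
Let $B_1,\dots,B_k$ be bunched bundles of $f_0\in\Diff^2_m(M)$ and let $a_1,\dots,a_k\in\R$. For $f$ near $f_0$, put $\Lambda(f)=\sum a_i\Lambda_{B_i}(f)$ and $\varphi_f=\sum a_i\varphi_{f,B_i}$. There are a neighbourhood $\mathcal U$ of $f_0$ in $\Diff^2_m(M)$ and constants $C,\gamma>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $f_t\in\mathcal U$ and $(t,x)\mapsto f_t(x)$ is $C^2$, then $t\mapsto\Lambda(f_t)$ is $C^1$.
\item For each $f\in\mathcal U$ there is a function $w$ with $\|w\|_{C^\gamma}\le C$ and
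\[
\|\varphi_f-\Lambda(f)+w\circ f-w\|_{L^2}\le C\|\mathrm{d}_f\Lambda\| .
\]
\end{enumerate}
In particular, if $f$ is critical for $\Lambda$, then $\varphi_f$ is cohomologous to a constant.
\end{thm}

By Example \ref{ex:bunched}, this covers the stable, unstable and center exponents of a center bunched diffeomorphism. It also covers the exponent of any bundle in the finest dominated splitting of an Anosov diffeomorphism. The proof has three steps.

\textbf{Step 1:} We extend the first variation of $\Lambda$ to a linear form $T$ on all vector fields, divergence free or not, and prove that $T$ is bounded for the $W^{1,1}$ norm. For this we split a vector field into an unstable part, which is integrated by parts, and a remainder that grows slowly under the dynamics.

\textbf{Step 2:} We evaluate $T$ on coboundaries and find
\[
T(V-f_*V)=\int\varphi_f\Div V\dm .
\]

\textbf{Step 3:} At a critical point $T$ vanishes on divergence free fields, so there is a Lagrange multiplier $w$ with $T(X)=\int w\Div X\dm$. Step 1 implies that $w$ is a H\"older continuous function, and not just a distribution. Step 2 then says that $\varphi_f-w+w\circ f$ is constant.

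\begin{remark}
Three ideas come from \cite{CW,CJ}. The first is to split the perturbation using a complement of the unstable direction that is not invariant, so that the unstable part has a controlled divergence. We use a finite time version of this splitting, which tolerates a center direction. A related decomposition appears in \cite{GL}. The second is to compute the contribution of a coboundary separately. The third, used for attractors, is to work with fields that are differentiable only along unstable manifolds. The expression of the first variation by a Lie derivative, valid for $C^1$ bundles, is taken from \cite{SVV}. What we add is the bound of Step 1, and the identification of the Lagrange multiplier with a solution of the cohomological equation.
\end{remark}

\begin{remark}
By \eqref{eq:gradient}, $h_m$ tends to $\htop$ along any curve $(f_t)_{t\ge0}$ that stays in a compact set of Anosov elements of $\Diff^2_m(M)$ and satisfies $\frac{\mathrm{d}}{\mathrm{d}t}h_m(f_t)\ge c\|\mathrm{d}_{f_t}h_m\|^2$ with $c>0$. We do not prove that the gradient flow stays in such a set. Nor do we treat smaller classes of perturbations, such as symplectic maps or geodesic flows.
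\end{remark}

The paper is organized as follows. In \S\ref{s:bundles} we estimate derivatives of approximate invariant bundles. Steps 1 and 2 are carried out in \S\ref{s:variation}. Step 3 is carried out in \S\ref{s:critical}, where Theorems \ref{thm:general} and \ref{thm:main} are proved. In \S\ref{s:saddle} we show that a critical point of a strong unstable exponent need not be a maximum. Theorem \ref{thm:flow} is proved in \S\ref{s:flows}, and Theorem \ref{thm:srb} in \S\ref{s:attractors}.

\section{Derivatives of approximate invariant bundles}\label{s:bundles}

The invariant bundles cannot be differentiated, so we replace them by iterates of smooth bundles. The derivatives of these iterates grow exponentially. The purpose of this section is to show that they remain under control in suitable directions.

Fix $f_0\in\Diff^2_m(M)$ with a splitting satisfying \eqref{eq:ph} and \eqref{eq:bunch}. We may take a continuous metric for which the three bundles are orthogonal. Choose constants $\nu,\zeta\in(0,1)$ and continuous functions $\theta,\kappa$ such that $\nu\co(Df_0|_{E^u})>1$ and
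\[
\theta>\frac{\|Df_0|_{E^s}\|}{\co(Df_0|_{E^u\oplus E^c})},\qquad \kappa>\max(1,\|Df_0|_{E^c}\|),\qquad \sup\theta\kappa<\zeta .
\]
Approximate the splitting and the metric by a smooth splitting $G^u\oplus G^c\oplus G^s$ and a smooth metric for which it is orthogonal. Let $G^{cu}=G^c\oplus G^u$ and $G^{cs}=G^c\oplus G^s$. For $\sigma\in\{u,cu,cs,s\}$, let $\mathcal C^\sigma(x)$ be the set of graphs of linear maps $G^\sigma(x)\to G^\sigma(x)^\perp$ of norm at most $\delta$. We identify such a plane with the linear map that defines it.

We choose $\delta<1/2$ small, then the approximation close enough, and then a small neighbourhood $\mathcal U$ of $f_0$ in $\Diff^2_m(M)$. For all $f\in\mathcal U$, the usual cone estimates hold:
\begin{itemize}
\item $Df$ preserves $\mathcal C^u$ and $\mathcal C^{cu}$, and $Df^{-1}$ preserves $\mathcal C^{cs}$ and $\mathcal C^s$;
\item $|Df v|\ge\nu^{-1}|v|$ on planes of $\mathcal C^u$, and $|Df v|\le\kappa(x)|v|$ on planes of $\mathcal C^{cs}(x)$;
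\item the graph transforms $\mathcal C^{cu}(x)\to\mathcal C^{cu}(fx)$ and $\Gamma_x:\mathcal C^s(fx)\to\mathcal C^s(x)$ have derivatives of norm at most $\theta(x)$.
\end{itemize}
Explicitly, if $D_xf=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ in $G^{cu}\oplus G^s$, these transforms are $P\mapsto(c+eP)(a+bP)^{-1}$ and $\Gamma_x(Q)=(a-Qc)^{-1}(Qe-b)$. The blocks $b$ and $c$ are as small as we wish.

For $j,l\ge0$, define $C^1$ bundles
\[
E^u_j=f^j_*G^u,\quad E^{cu}_j=f^j_*G^{cu},\quad E^{cs}_l=f^{-l}_*G^{cs},\quad E^s_l=f^{-l}_*G^s .
\]
Let $E^{cu}_j$ be the graph of $P_j:G^{cu}\to G^s$, and $E^s_l$ the graph of $Q_l:G^s\to G^{cu}$. Fix a smooth metric connection $\nabla$ on $TM$ that preserves $G^u$, $G^c$ and $G^s$. It may have torsion. Put $\theta_l(x)=\prod_{i<l}\theta(f^ix)$ and define $\kappa_l$ in the same way, so that
\begin{equation}\label{eq:rate}
(l+1)\theta_l\kappa_l\le C\zeta^l .
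\end{equation}
In \S\S\ref{s:bundles}--\ref{s:critical}, the constants $C$ and $L$ do not depend on $j$, $l$ or $f\in\mathcal U$.

\begin{lemma}\label{lem:bundles}
The following estimates hold at every $x\in M$.
\begin{enumerate}[label=(\roman*)]
\item $|P_{j+1}-P_j|\le C\zeta^j$, $|Q_{l+1}-Q_l|\le C\theta_l$, $|\nabla P_j|\le CL^j$ and $|\nabla Q_l|\le CL^l$.
\item If $v\in E^u_j(x)$, then $|\nabla_vP_j|\le C|v|$.
\item If $v\in E^{cs}_l(x)$, then $|\nabla_vQ_l|\le C|v|$ and
\[
|\nabla_v(Q_{l+1}-Q_l)|\le C(l+1)\theta_l\kappa_l|v| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q_0=0$ and $Q_{l+1}(x)=\Gamma_x(Q_l(fx))$. Differentiation gives
\begin{equation}\label{eq:chain}
\nabla_vQ_{l+1}=\Gamma_x'(Q_l(fx))\,\nabla_{Dfv}Q_l+\mathcal R_x(Q_l(fx))\,v,
\end{equation}
where $\Gamma'_x$ and $\mathcal R_x$ are bounded and Lipschitz functions of $Q$, and $|\Gamma'_x|\le\theta(x)$. Similarly, $P_0=0$ and $|\nabla_{Dfv}P_{j+1}|\le|\nabla_vP_j|+C|v|$. Point (i) follows from these relations and from the contraction of the graph transforms. For $v\in E^u_j$ we get $|\nabla_vP_j|\le C\sum_{i\le j}|Df^{-i}v|\le C\sum_i\nu^i|v|$, which is (ii).

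Let now $v\in E^{cs}_l(x)$. For $0\le i\le l$, put $x_i=f^ix$ and $v_i=Df^iv\in E^{cs}_{l-i}(x_i)$, and set
\[
\alpha_i=|\nabla_{v_i}Q_{l-i}|,\qquad \beta_i=|\nabla_{v_i}(Q_{l-i+1}-Q_{l-i})| .
\]
By \eqref{eq:chain}, $\alpha_i\le\theta(x_i)\alpha_{i+1}+C|v_i|$ for $i<l$, and $\alpha_l=0$. Hence
\[
\alpha_i\le C\sum_{n<l-i}\theta_n(x_i)\kappa_n(x_i)|v_i|\le C|v_i| .
\]
Subtracting two consecutive instances of \eqref{eq:chain} and using (i), we find for $i<l$
\[
\beta_i\le\theta(x_i)\beta_{i+1}+C\theta_{l-i-1}(x_{i+1})(\alpha_{i+1}+|v_i|)
\le\theta(x_i)\beta_{i+1}+C\theta_{l-i}(x_i)\kappa_l(x)|v| .
\]
Here we used that $\theta$ is bounded below and that $\kappa\ge1$. Since $\beta_l\le C\kappa_l(x)|v|$, iteration yields $\beta_0\le C(l+1)\theta_l(x)\kappa_l(x)|v|$.
\end{proof}

\begin{remark}\label{rem:holder}
By (i), the bundles $E^s_l$ converge to the stable bundle of $f$, which is H\"older continuous uniformly in $f\in\mathcal U$. We equip it with the volume obtained by projection to $G^s$. The logarithmic Jacobian for this volume differs from $\varphi_{f,E^s}$ by $u\circ f-u$, with $u$ uniformly H\"older continuous. This does not affect our statements, and in \S\S\ref{s:variation}--\ref{s:critical} we use this volume on bunched bundles.
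\end{remark}

\section{Splitting the perturbation and first variation}\label{s:variation}

This section contains Steps 1 and 2 of the proof. They are summarized in the following statement.

\begin{prop}\label{prop:T}
Let $B$ be a bunched bundle of $f_0$. There are a neighbourhood $\mathcal U$ of $f_0$, constants $C,L>1$ and $\zeta<1$, and for each $f\in\mathcal U$ linear forms $T_f$ and $T_{f,n}$, $n\ge0$, on $C^1$ vector fields, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $|T_f(X)-T_{f,n}(X)|\le C\zeta^n\|X\|_{W^{1,1}}$ and $|T_{f,n}(X)|\le CL^n\|X\|_{L^1}$.
\item For every $C^1$ vector field $V$,
\begin{equation}\label{eq:cob}
T_f(V-f_*V)=\int\varphi_{f,B}\Div V\dm .
\end{equation}
\item If $f_t$ is a $C^2$ family in $\mathcal U$ and $X_t=\partial_tf_t\circ f_t^{-1}$, then $\Lambda_B(f_t)$ is a $C^1$ function of $t$, with derivative $T_{f_t}(X_t)$.
\end{enumerate}
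\end{prop}

Until the end of the proof we assume that $B=E^s$ and keep the notation of \S\ref{s:bundles}. We first describe the decomposition of the perturbation.

\begin{lemma}\label{lem:split}
Let $X$ be a $C^1$ vector field, and write $X=Y+W$ with $Y$ tangent to $E^u_j$ and $W$ tangent to $E^{cs}_l$. Then $Y$ and $W$ are $C^1$, and at every point
\[
|Y|+|W|\le C|X|,\qquad |\Div Y|\le C\big(|\nabla X|+(l+1)\kappa_l|X|\big).
\]
\end{lemma}

\begin{proof}
For $-j\le i\le l$, let $\Pi_i$ be the projection onto $E^u_{j+i}$ along $E^{cs}_{l-i}$. These projections are $C^1$, uniformly bounded, and conjugate to each other by the powers of $Df$. This gives the first bound. Next, $\Div Y=\tr\nabla Y+O(|Y|)$ and
\[
\tr\nabla Y=\tr(\Pi_0\nabla X)-\tr(\Pi_0\nabla W)+\tr((I-\Pi_0)\nabla Y).
\]
For any $C^1$ field $Z$ we have $\nabla(f_*Z)(fx)=D_xf\,\nabla Z(x)\,(D_xf)^{-1}+O(|Z(x)|)$. Hence
\[
|\tr(\Pi_{i+1}\nabla f_*Z)(fx)-\tr(\Pi_i\nabla Z)(x)|\le C|Z(x)|,
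\]
and the same holds with $I-\Pi$ in place of $\Pi$.

The field $f^l_*W$ is a section of $G^{cs}=\ker\Pi_l$, and $\nabla$ preserves this bundle. Thus $\Pi_l\nabla f^l_*W=0$, and
\[
|\tr(\Pi_0\nabla W)|\le C\sum_{i<l}|Df^iW|\le Cl\kappa_l|X| .
\]
Likewise $f^{-j}_*Y$ is a section of $G^u$, so $(I-\Pi_{-j})\nabla f_*^{-j}Y=0$. Therefore $|\tr((I-\Pi_0)\nabla Y)|\le C\sum_{i\le j}|Df^{-i}Y|\le C|X|$.
\end{proof}

We now define approximations of the first variation. Let $d_s=\dim E^s$. Let $\mathbf v$ be a nonvanishing $C^1$ field of decomposable $d_s$-vectors, transverse to a bundle $E$ of codimension $d_s$. Let $\omega$ be a $d_s$-form with kernel $E$. Both $\mathbf v$ and $\omega$ need only be defined up to sign. Put
\[
\tau(X;\mathbf v,E)=-\int\frac{\omega(\mathcal L_X\mathbf v)}{\omega(\mathbf v)}\dm ,
\]
where $\mathcal L$ is the Lie derivative. This does not depend on the choice of $\omega$. For $f\in\Diff^2_m(M)$ and a positive $C^1$ function $J$, we have
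\begin{equation}\label{eq:rules}
\begin{split}
\tau(f_*X;f_*\mathbf v,f_*E)&=\tau(X;\mathbf v,E),\\
\tau(X;J\mathbf v,E)&=\tau(X;\mathbf v,E)+\int\log J\,\Div X\dm .
\end{split}
\end{equation}
Let $\mathbf v_l$ be the $d_s$-vector in $E^s_l$ that projects to the unit $d_s$-vector of $G^s$, and set $\tau_{j,l}(X)=\tau(X;\mathbf v_l,E^{cu}_j)$.

We need an explicit formula. Write $P=P_j$ and $A_l=(I-PQ_l)^{-1}$, and let $\pi_l$ be the projection onto $E^s_l$ along $E^{cu}_j$. Define the endomorphism $\mathcal DX$ by $[X,v]=\nabla_Xv-\mathcal DX(v)$. It differs from $\nabla X$ by a torsion term, so $|\mathcal DX|\le C(|X|+|\nabla X|)$. Locally, $\mathbf v_l$ is the wedge product of the vectors $(I+Q_l)e_i$, where $(e_i)$ is an orthonormal frame of $G^s$. The terms $\nabla_Xe_i$ do not contribute to $\omega(\mathcal L_X\mathbf v_l)$, because $\nabla$ is metric and preserves $G^s$. Moreover $\pi_lv=-(I+Q_l)A_lPv$ for $v\in G^{cu}$. Therefore
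\begin{equation}\label{eq:tau}
\tau_{j,l}(X)=\int\big[\tr(\pi_l\,\mathcal DX)+\tr(A_lP\,\nabla_XQ_l)\big]\dm .
\end{equation}
The factor $\nabla_XQ_l$ may be exponentially large in $l$. The next lemma shows that the integral converges nonetheless.

\begin{lemma}\label{lem:key}
For all $j,l\ge0$ we have $|\tau_{j,l+1}(X)-\tau_{j,l}(X)|\le C\zeta^l\|X\|_{W^{1,1}}$.
\end{lemma}

\begin{proof}
Write $X=Y+W$ as in Lemma \ref{lem:split}, with the indices $j$ and $l$. For $n\in\{l,l+1\}$, put $H_n=\log\det(I-PQ_n)$. Then
\[
YH_n=-\tr(A_n(\nabla_YP)Q_n)-\tr(A_nP\,\nabla_YQ_n).
\]
We use this to eliminate $\nabla_YQ_n$ from \eqref{eq:tau}, and integrate $YH_n$ by parts:
\[
\tau_{j,n}(X)=\int\big[\tr(\pi_n\mathcal DX)+\tr(A_nP\,\nabla_WQ_n)-\tr(A_n(\nabla_YP)Q_n)+H_n\Div Y\big]\dm .
\]
The quantities $\pi_n$, $A_n$ and $H_n$ are bounded and Lipschitz functions of $Q_n$. By Lemma \ref{lem:bundles}(i), they change by at most $C\theta_l$ when $n$ goes from $l$ to $l+1$. The four terms of the integrand thus change by at most a constant times, respectively,
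\[
\theta_l(|X|+|\nabla X|),\qquad (l+1)\theta_l\kappa_l|X|,\qquad \theta_l|X|,\qquad \theta_l\big(|\nabla X|+(l+1)\kappa_l|X|\big).
\]
We used Lemma \ref{lem:bundles}(iii) for the second term, Lemma \ref{lem:bundles}(ii) for the third, and Lemma \ref{lem:split} for the fourth. The result follows from \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
(i) By \eqref{eq:tau} and Lemma \ref{lem:bundles}(i), for $j'\ge j$ we have
\[
|\tau_{j',n}(X)-\tau_{j,n}(X)|\le CL^n\zeta^j\|X\|_{W^{1,1}} .
\]
Fix an integer $q\geq1$ with $L\zeta^q\le\zeta$ and set $T_{f,n}=\tau_{qn,n}$. Passing through $\tau_{j,n}$ and using Lemma \ref{lem:key}, we get
\begin{equation}\label{eq:cauchy}
|\tau_{j,l}(X)-T_{f,n}(X)|\le C\zeta^n\|X\|_{W^{1,1}}\qquad\text{for }j\ge qn,\ l\ge n .
\end{equation}
So the forms $\tau_{j,l}$ are uniformly bounded on $W^{1,1}$, and they converge to a form $T_f$ as $\min(j,l)\to\infty$, uniformly in $f$. The first bound in (i) follows. For the second, integrate the first term of \eqref{eq:tau} by parts. Lemma \ref{lem:bundles}(i) gives $|T_{f,n}(X)|\le CL^{qn}\|X\|_{L^1}$, and we rename $L^q$ as $L$.

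(ii) Define a positive $C^1$ function $J_l$ by $Df\,\mathbf v_{l+1}=\pm J_l\,\mathbf v_l\circ f$. Then $\log J_l$ converges uniformly to $\varphi_{f,B}$. Since $\Div f_*V=(\Div V)\circ f^{-1}$, the rules \eqref{eq:rules} give
\[
\tau_{j,l+1}(V)=\tau_{j+1,l}(f_*V)+\int\log J_l\,\Div V\dm .
\]
Let $j$ and $l$ tend to infinity.

(iii) Let $\omega_0$ be the form with kernel $G^{cu}$ such that $|\omega_0(\mathbf v_0)|=1$, and put
\[
\mathcal J_N(f)=-\int\log|\omega_0((f^*)^N\mathbf v_0)|\dm=\sum_{l<N}\int\log J_l\dm .
\]
Then $\mathcal J_N(f)/N\to\Lambda_B(f)$. As $\partial_tf_t^*=f_t^*\mathcal L_{X_t}$, we have
\[
\partial_t(f_t^*)^N\mathbf v_0=\sum_{i=1}^N(f_t^*)^i\,\mathcal L_{X_t}(f_t^*)^{N-i}\mathbf v_0 .
\]
The field $X_t$ is divergence free, and $(f_t^*)^{N-i}\mathbf v_0$ is a $C^1$ multiple of $\mathbf v_{N-i}$. Hence \eqref{eq:rules} yields
\[
\frac{\mathrm{d}}{\mathrm{d}t}\,\frac{\mathcal J_N(f_t)}{N}=\frac1N\sum_{i=1}^N\tau_{i,N-i}(X_t),
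\]
where the forms on the right are those of $f_t$. This is continuous in $t$. By \eqref{eq:cauchy} it converges to $T_{f_t}(X_t)$, locally uniformly in $t$. This proves (iii).

It remains to treat the case where $B$ is the bundle $E^s$ of a splitting for $f_0^{-1}$. We then set $T_f=T_{f^{-1}}$ and $T_{f,n}=T_{f^{-1},n}$, so that (i) holds. Since $\varphi_{f^{-1},B}=-\varphi_{f,B}\circ f^{-1}$, identity \eqref{eq:cob} for $f^{-1}$ and the field $f_*V$ is exactly \eqref{eq:cob} for $f$ and $V$. Finally, $\Lambda_B(f_t)=-\Lambda_B(f_t^{-1})$, and the family $f_t^{-1}$ has generator $-(f_t^{-1})_*X_t$. The derivative is thus $T_{f_t}((f_t^{-1})_*X_t)$, which equals $T_{f_t}(X_t)$ by \eqref{eq:cob}.
\end{proof}

\section{The Lagrange multiplier at a critical point}\label{s:critical}

We turn to Step 3. In the setting of Theorem \ref{thm:general}, let $T$ and $T_n$ be the linear combinations, with coefficients $a_i$, of the forms associated with the bundles $B_i$. They satisfy the conclusions of Proposition \ref{prop:T}, with $\varphi_f$ and $\Lambda$ in place of $\varphi_{f,B}$ and $\Lambda_B$.

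Let $\Delta=\Div\circ\operatorname{grad}$, and let $\Delta^{-1}$ be its inverse on functions of mean zero. Put $R\psi=\operatorname{grad}\Delta^{-1}(\psi-\int\psi\dm)$. Then $\Div R\psi=\psi-\int\psi\dm$. By elliptic regularity, $R$ is bounded from $L^p$ to $W^{1,p}$ for $1<p<\infty$.

\begin{lemma}\label{lem:multiplier}
There are $C,\gamma>0$ such that for each $f\in\mathcal U$ there is a function $w$ with $\|w\|_{C^\gamma}\le C$ and $T(R\psi)=\int w\psi\dm$ for all smooth $\psi$.
\end{lemma}

\begin{proof}
Define distributions $w$ and $w_n$ by $\langle w,\psi\rangle=T(R\psi)$ and $\langle w_n,\psi\rangle=T_n(R\psi)$. Let $1<p<\infty$. By duality, the first bound of Proposition \ref{prop:T}(i) gives $\|w-w_n\|_{L^p}\le C_p\zeta^n$. By the second bound, $T_n$ is integration against a vector field $\xi_n$ with $\|\xi_n\|_\infty\le CL^n$. Thus $w_n=-\Delta^{-1}\Div\xi_n$, and $\|w_n\|_{W^{1,p}}\le C_pL^n$.

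Choose $s\in(0,1)$ with $\zeta^{1-s}L^s<1$, then $p>2d/s$, and put $\gamma=s/2$. By interpolation and Sobolev embedding,
\[
\|w_{n+1}-w_n\|_{C^\gamma}\le C\|w_{n+1}-w_n\|_{L^p}^{1-s}\|w_{n+1}-w_n\|_{W^{1,p}}^{s}\le C(\zeta^{1-s}L^s)^n .
\]
This is summable, and $\|w_0\|_{C^\gamma}\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Point (i) is Proposition \ref{prop:T}(iii). Let $w$ be given by Lemma \ref{lem:multiplier} and set
\[
T^0(X)=T(X)-\int w\Div X\dm .
\]
For smooth $X$ we have $T^0(X)=T(X-R\Div X)$, and the field $X-R\Div X$ is smooth and divergence free. Proposition \ref{prop:T}(iii) then gives
\[
|T^0(X)|\le C\|\mathrm{d}_f\Lambda\|\,\|X\|_{H^1}.
\]
By density, this holds for all $C^1$ fields. On the other hand, let $u=\varphi_f-\Lambda(f)+w\circ f-w$. This function has mean zero, and by \eqref{eq:cob}
\[
T^0(V-f_*V)=\int u\Div V\dm .
\]
Take $V=R\psi$ with $\psi$ smooth. Since $\|f_*V\|_{H^1}\le C\|V\|_{H^1}\le C\|\psi\|_{L^2}$, we obtain
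\[
\Big|\int u\psi\dm\Big|\le C\|\mathrm{d}_f\Lambda\|\,\|\psi\|_{L^2},
\]
which proves (ii). If $f$ is critical, the continuous function $u$ vanishes almost everywhere, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} to $\Lambda=\Lambda_{E^u}=h_m$. It shows that (i) implies (ii), and \eqref{eq:pesin} shows that (ii) implies (iii). By structural stability $\htop$ is locally constant, so (iii) implies that $f$ is a local maximum, hence (iv). As $h_m$ is differentiable, (iv) implies (i).

For $g$ near $f$, the function $u=\varphi^u_g-h_m(g)+w\circ g-w$ is bounded in $C^\gamma$, after decreasing $\gamma$ if necessary (Remark \ref{rem:holder}). Hence $\|u\|_\infty\le C\|u\|_{L^2}^\beta$ with $\beta=2\gamma/(2\gamma+d)$. By \eqref{eq:pesin}, $\htop(g)-h_m(g)\le\|u\|_\infty$, and \eqref{eq:gradient} follows from Theorem \ref{thm:general}(ii).
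\end{proof}

\begin{remark}
For an invariant probability measure $\eta$ of $f$, let $\lambda(\eta)\in\R^k$ be the vector of the integrals $\int\varphi_{f,B_i}\,\mathrm{d}\eta$. If $a\in\R^k$ is orthogonal to the range of the derivative of $(\Lambda_{B_1},\dots,\Lambda_{B_k})$ at $f$, then $f$ is critical for $\sum a_i\Lambda_{B_i}$. By Theorem \ref{thm:general}, $a$ is then orthogonal to $\lambda(\eta)-\lambda(m)$. So this range contains all the vectors $\lambda(\eta)-\lambda(m)$. In other words, a smooth conservative perturbation can move the exponents of the volume toward those of any invariant measure.
\end{remark}

\section{A critical point that is not a maximum}\label{s:saddle}

It is asked in \cite{SVV} whether a partially hyperbolic diffeomorphism with $C^1$ splitting that is critical for the unstable exponent must be a local maximum of it. Theorem \ref{thm:main} gives a positive answer when $E^c=0$. In general the answer is negative.

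\begin{prop}\label{prop:saddle}
There is a volume preserving partially hyperbolic diffeomorphism of a $6$-manifold, with smooth splitting, that is critical for $\Lambda_{E^u}$ and is neither a local maximum nor a local minimum.
\end{prop}

\begin{proof}
We use the nilmanifold of Borel and Smale \cite{Sma}. Let $H$ be the Heisenberg group, and let $M$ be the quotient of $H\times H$ by the lattice $H(\mathbb Z[\sqrt3])$, embedded by Galois conjugation. Left invariant fields give a divergence free frame $e_1,e_2,e_3,e_1',e_2',e_3'$ of $TM$. Its only nonzero brackets are $[e_1,e_2]=e_3$ and $[e'_1,e'_2]=e'_3$. With $\lambda=2+\sqrt3$, an automorphism $f$ of $M$ multiplies these fields by $\lambda,\lambda,\lambda^2,\lambda^{-1},\lambda^{-1},\lambda^{-2}$. It is partially hyperbolic with $E^u=\R e_3$ and $E^c=\R e_1\oplus\R e_2$.

Let $\omega$ be the form dual to $e_3$ in this frame. The operator $\mathcal B=\lambda^{-2}f_*$ has norm $\lambda^{-1}$ on continuous sections of $\ker\omega$. Let $X$ be divergence free and $f_t=\Phi^X_t\circ f$. The unstable bundle of $f_t$ is spanned by $e_3+v_t$, with $v_t\in\ker\omega$. This field is proportional to $(\Phi_t^X)_*(e_3+\mathcal Bv_t)$, which gives $v_t=O(t)$ and
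\begin{equation}\label{eq:exact}
\Lambda_{E^u}(f_t)-\Lambda_{E^u}(f)=\int\log\big[((\Phi^X_t)^*\omega)(e_3+\mathcal Bv_t)\big]\dm .
\end{equation}
The first order term is $t\int(\mathcal L_X\omega)(e_3)\dm=t\int e_3(\omega(X))\dm=0$. So $f$ is critical.

The center of $H\times H$ induces a free action of a two-torus on $M$, in which the directions $e_3$ and $e'_3$ are both dense. Let $\psi$ be the real part of a nonzero smooth function that transforms by a nontrivial character $\chi$ of this torus. Put
\[
b=e_3'\psi,\qquad c=\pm e_3b,\qquad X=b\,e_1+c\,e_2-(e_1\psi\pm e_2e_3\psi)\,e_3' .
\]
Then $\Div X=0$, and $e_3b$ is not identically zero. The form $\vartheta=\mathcal L_X\omega=i_X\mathrm{d}\omega$ takes the values $c$ on $e_1$, $-b$ on $e_2$, and $0$ on the rest of the frame. The field $U=[e_3,X]$ lies in $\ker\omega$, and
\[
(\mathcal L_X\vartheta)(e_3)=\vartheta(U)=c\,e_3b-b\,e_3c .
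\]
In our frame, the invariance of $e_3+v_t$ reads $v_t=(\mathcal Bv_t)\circ\Phi^X_{-t}+tU+O(t^2)$. Iterating, we see that $v_t/t$ converges uniformly to $\sum_{n\ge0}\mathcal B^nU$. Hence \eqref{eq:exact} equals
\[
t^2\int\Big[\tfrac12\vartheta(U)+\sum_{n\ge1}\vartheta(\mathcal B^nU)\Big]\dm+o(t^2).
\]
The coefficients of $\vartheta$ involve only the characters $\chi^{\pm1}$, and those of $\mathcal B^nU$ only the characters $\chi^{\pm1}\circ f^{-n}$. For $n\ge1$ these are different, since $f$ acts hyperbolically on the torus. So the sum has integral zero, and \eqref{eq:exact} equals $\pm t^2\int(e_3b)^2\dm+o(t^2)$. Both signs occur.
\end{proof}

\section{The case of Anosov flows}\label{s:flows}

We deduce Theorem \ref{thm:flow} from the results above, applied to the time one map. Two classical facts are needed. Let $\mu_0$ be the measure of maximal entropy of the flow of $Z$. Let $\alpha$ be the invariant continuous $1$-form with $\alpha(Z)=1$ that vanishes on $E^u\oplus E^s$. First, for every smooth $Y$, the derivative at $0$ of $t\mapsto\htop(Z+tY)$ is
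\[
S(Y)=\htop(Z)\int\alpha(Y)\,\mathrm{d}\mu_0 .
\]
This is the formula of \cite{KKW}, since the first variation of the period of a closed orbit is minus the integral of $\alpha(Y)$ along it. Second, H\"older continuous observables satisfy the central limit theorem with respect to $m$, and the variance vanishes only for those that are cohomologous to a constant \cite{Rat}.

\begin{proof}[Proof of Theorem \ref{thm:flow}]
If the entropies agree, the ratio is maximal, hence critical. Conversely, assume that the ratio is critical. Let $f=\Phi^Z_1$. Its unstable bundle is bunched, and $h_m(Z)=\Lambda_{E^u}(f)$. Let $T$ be the form given by Proposition \ref{prop:T}.

For divergence free $Y$, the time one maps of $Z+tY$ form a family with generator $\int_0^1(\Phi^Z_s)_*Y\,\mathrm{d}s$ at $t=0$. Conjugation by $\Phi^Z_s$ fixes $f$ and preserves $\Lambda_{E^u}$, so $T((\Phi^Z_s)_*Y)=T(Y)$. The derivative of $h_m(Z+tY)$ at $0$ is therefore $T(Y)$. Our assumption thus says that $T-cS$ vanishes on divergence free fields, where $c=h_m(Z)/\htop(Z)$.

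For $d<p<\infty$, the form $(T-cS)\circ R$ is bounded on $L^p$, because $W^{1,p}$ embeds in $C^0$. It is therefore integration against some $w\in L^1$, and
\[
(T-cS)(X)=\int w\Div X\dm
\]
for all smooth $X$. Since $S(V-f_*V)=0$, identity \eqref{eq:cob} gives $\varphi_{f,E^u}=h_m(Z)+w-w\circ f$ almost everywhere.

Let $\varphi_Z$ be the infinitesimal unstable Jacobian of the flow. We have shown that the functions $\int_0^n(\varphi_Z-h_m(Z))\circ\Phi^Z_s\,\mathrm{d}s$ are bounded in $L^1$. The variance of $\varphi_Z$ is thus zero, and $\varphi_Z$ is cohomologous to $h_m(Z)$. Ruelle's inequality now gives $\htop(Z)\le h_m(Z)$.
\end{proof}

\section{The case of hyperbolic attractors}\label{s:attractors}

In this section we prove Theorem \ref{thm:srb}. The SRB measure $\mu$ is singular in general, so the elliptic argument of \S\ref{s:critical} is replaced by one along unstable manifolds. We assume that $E^u\ne0$, as there is nothing to prove otherwise. We write $\varphi=\varphi^u$, and $\pi^u,\pi^s$ for the invariant projections over $K$. From now on $\nabla$ is the Levi-Civita connection. We use the following standard facts.

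\begin{enumerate}[label=(H\arabic*)]
\item For $f_t=\Phi^X_t\circ f$, there are conjugacies $k_t$ from $K$ to the attractor of $f_t$. The map $t\mapsto\psi_t=\varphi^u_{f_t}\circ k_t$ is $C^1$ with values in a H\"older space \cite{Con,R97}.
\item The measure $\mu$ is ergodic and is the equilibrium state of $-\varphi$, whose pressure is zero. The pressure is analytic on each space $C^\gamma(K)$. At $-\varphi$, its first derivative is $\mu$ and its second derivative is the asymptotic covariance $\Cov$. This bounded bilinear form vanishes as soon as one argument is cohomologous to a constant, and $\Cov(u,u)=0$ only for such $u$. Two H\"older functions with the same sums on all periodic orbits differ by a H\"older coboundary \cite{Bow,PP}.
\item The set $K$ is covered by relatively open boxes made of unstable plaques. A box has bi-H\"older coordinates $(y,z)\in D\times\Sigma$, where $D$ is a cube, which parametrize the plaques in a uniformly smooth way. In a box, $\mu=\rho(y,z)\,\mathrm{d}y\,\mathrm{d}\mu_\Sigma(z)$, where $\mu_\Sigma$ has full support, and $\rho$ is bounded below, H\"older continuous and uniformly smooth in $y$. For the measures $\rho\,\mathrm{d}y$, the Jacobian of $f$ between plaques is locally constant. For some $\alpha>0$, the stable holonomy between nearby plaques $z$ and $z'$ moves points by $O(d(z,z')^\alpha)$ and has Jacobian $1+O(d(z,z')^\alpha)$ \cite{BP,KH}.
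\end{enumerate}

The pressure of $-\psi_t$ is zero, so $\mu(\dot\psi_0)=0$. Also, $h_{\mathrm{SRB}}(f_t)$ is the integral of $\psi_t$ against the equilibrium state of $-\psi_t$. Hence
\begin{equation}\label{eq:dh}
\frac{\mathrm{d}}{\mathrm{d}t}h_{\mathrm{SRB}}(f_t)\Big|_{t=0}=-\Cov(\varphi,\dot\psi_0).
\end{equation}
We have to show that the functions $\dot\psi_0$ are numerous enough to detect $\varphi$.

Let $\mathcal A$ be the space of H\"older continuous sections of $TM$ over $K$ that are uniformly $C^k$ on local unstable manifolds, for every $k$. By interpolation along plaques, their derivatives in the unstable direction are H\"older continuous. In the spirit of \cite{CJ}, we use the norms
\[
\|X\|_{\gamma,1}=\|X\|_{C^\gamma(K)}+\|\nabla X\circ\pi^u\|_{C^\gamma(K)} .
\]
If $Y\in\mathcal A$ is tangent to $E^u$, let $\Div^uY$ be its divergence along plaques with respect to $\rho\,\mathrm{d}y$.

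\begin{lemma}\label{lem:Psi}
There is a linear map $X\mapsto\Psi_X$ from $\mathcal A$ to H\"older functions on $K$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all small $\gamma>0$, $\|\Psi_X\|_{C^\gamma}\le C_\gamma\|X\|_{\gamma,1}$.
\item If $X$ is smooth, then $\Psi_X-\dot\psi_0$ is a coboundary.
\item If $Y\in\mathcal A$ is tangent to $E^u$, then $\Psi_Y-\Div^uY$ is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounded solution of $\xi-f_*\xi=X$ on $K$ is
\[
\xi=\sum_{n\ge0}f^n_*\pi^sX-\sum_{n\ge1}f^{-n}_*\pi^uX .
\]
The terms decay exponentially in $C^0$ and their H\"older norms grow at most exponentially. Hence $X\mapsto\xi$ is bounded on $C^\gamma(K)$ for small $\gamma$. Put
\[
\Psi_X=\tr(\pi^u\,\nabla X\,\pi^u)+\tr(\pi^u\,Df^{-1}\,\nabla_\xi Df).
\]
This satisfies (i).

Let $X$ be smooth, and let $p_0,\dots,p_{n-1}$ be a periodic orbit in $K$. Its continuation $p_i(t)$ has velocity $\xi(p_i)$ at $t=0$. The maps $A_i=D_{p_i(t)}f_t$ have covariant derivatives $\dot A_i=\nabla X(p_{i+1})A_i+\nabla_{\xi(p_i)}Df$. By first order perturbation theory, the logarithm of the absolute value of the product of the unstable eigenvalues of $A_{n-1}\cdots A_0$ has derivative
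\[
\sum_i\tr(\pi^uA_i^{-1}\dot A_i)=\sum_i\Psi_X(p_i).
\]
This derivative is also $\sum_i\dot\psi_0(p_i)$, so (ii) follows from (H2).

For (iii), choose a smooth $X$ that agrees with $Y$ on small unstable discs around the points $p_i$. The values of $\Psi_X$ on the orbit depend only on $X$ and $\nabla X\circ\pi^u$ along the orbit, so they are those of $\Psi_Y$. The flow of $X$ locally preserves the discs. The orbit $p_i(t)$ therefore stays in them, and they remain its unstable manifolds. For the measures $\rho\,\mathrm{d}y$, the map $f$ has constant Jacobian from each disc to the next, while $\Phi^X_t$ has Jacobian $1+t\Div^uY+O(t^2)$. The derivative computed above is thus $\sum_i\Div^uY(p_i)$. We conclude again by (H2).
\end{proof}

A field tangent to $E^u$ is in general not smooth, so it cannot serve as a perturbation. The next lemma removes this difficulty.

\begin{lemma}\label{lem:density}
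For each $Y\in\mathcal A$ there are smooth vector fields $X_N$ such that $\|X_N-Y\|_{\gamma,1}\to0$ for all small $\gamma>0$.
\end{lemma}

\begin{proof}
Let $(\chi_i)$ be a finite smooth partition of unity on $M$ with small supports, and let $\nu<1$ be a hyperbolicity rate for $K$. For a word $\mathbf i=(i_0,\dots,i_N)$, put $\chi_{\mathbf i}=\prod_{n\le N}\chi_{i_n}\circ f^{-n}$. These functions sum to one. On $K$ we have
\[
\sum_{\mathbf i}|\mathrm{d}\chi_{\mathbf i}\circ\pi^u|\le C\sum_n\nu^n\le C .
\]
If the support of $\chi_{\mathbf i}$ meets $K$, let $W_{\mathbf i}$ be the local unstable manifold of a point of the intersection. Let $X_{\mathbf i}$ be a smooth field equal to $Y$ on $W_{\mathbf i}$, with $C^2$ norm at most $C$. For the other words, let $X_{\mathbf i}=0$. Put $X_N=\sum_{\mathbf i}\chi_{\mathbf i}X_{\mathbf i}$.

Two points of $K\cap\operatorname{supp}\chi_{\mathbf i}$ stay close for $N$ backward iterates. So this set lies within $C\nu^N$ of $W_{\mathbf i}$. The sections $X_{\mathbf i}-Y$ and $\nabla(X_{\mathbf i}-Y)\circ\pi^u$ vanish on $W_{\mathbf i}$, and are uniformly $\epsilon$-H\"older on $K$ for some $\epsilon>0$. They are thus $O(\nu^{\epsilon N})$ on $K\cap\operatorname{supp}\chi_{\mathbf i}$. Since $X_N-Y=\sum_{\mathbf i}\chi_{\mathbf i}(X_{\mathbf i}-Y)$ on $K$, we get $\|X_N-Y\|_{0,1}\le C\nu^{\epsilon N}$. The $C^2$ norm of $X_N$ grows at most exponentially, hence so does $\|X_N-Y\|_{\epsilon,1}$. The result follows by interpolation.
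\end{proof}

Finally, we show that unstable divergences approximate every class of mean zero modulo coboundaries.

\begin{lemma}\label{lem:div}
Let $\phi$ be a smooth function with $\mu(\phi)=0$, and let $\phi_N=\frac1N\sum_{n<N}\phi\circ f^n$. There are $\gamma>0$ and fields $Y_N\in\mathcal A$ tangent to $E^u$ such that $\|\phi_N-\Div^uY_N\|_{C^\gamma}\to0$.
\end{lemma}

\begin{proof}
By a partition of unity, it is enough to approximate $\chi\phi_N$, where $\chi$ is smooth and $K\cap\operatorname{supp}\chi$ is contained in a box. Fix $b\in C_c^\infty(D)$ with integral one, and put
\[
c_N(z)=\int_D\chi\phi_N\rho\,\mathrm{d}y,\qquad g_N=\chi\phi_N\rho-c_N(z)b(y).
\]
For each $z$, the function $g_N(\cdot,z)$ has integral zero and is supported in a fixed compact subset of $D$. On such functions, the Poincar\'e lemma with compact supports provides a linear right inverse $\mathcal I$ of the Euclidean divergence. It is bounded for each $C^k$ norm, $k\ge0$, and its values are supported in a fixed compact subset of $D$. The field $Y_N=\rho^{-1}\mathcal Ig_N$, tangent to the plaques and extended by zero, belongs to $\mathcal A$. It satisfies
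\[
\chi\phi_N-\Div^uY_N=c_N\,b/\rho .
\]

It remains to show that $c_N\to0$ in a H\"older norm. The functions $\phi_N$ are bounded and Lipschitz along local stable manifolds, uniformly in $N$. Changing variables by the stable holonomy and using (H3), we see that the functions $c_N$ are uniformly H\"older continuous. By the ergodic theorem, they tend to zero in $L^1(\mu_\Sigma)$. As $\mu_\Sigma$ has full support, they tend to zero uniformly, and therefore in $C^\gamma$ for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:srb}]
If (ii) holds, the equilibrium state $\mu$ of $-\varphi$ is the measure of maximal entropy, which is (iii). Since the topological entropy of the attractor is locally constant, (iii) implies (i).

Assume (i). By \eqref{eq:dh} and Lemma \ref{lem:Psi}(ii), $\Cov(\varphi,\Psi_X)=0$ for all smooth $X$. By Lemmas \ref{lem:density} and \ref{lem:Psi}(i), this extends to all $X\in\mathcal A$. By Lemma \ref{lem:Psi}(iii), we get $\Cov(\varphi,\Div^uY)=0$ for every $Y\in\mathcal A$ tangent to $E^u$.

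Let $\phi$ be smooth with $\mu(\phi)=0$. Since $\phi_N-\phi$ is a coboundary, Lemma \ref{lem:div} gives
\[
\Cov(\varphi,\phi)=\Cov(\varphi,\phi_N)=\Cov(\varphi,\phi_N-\Div^uY_N)\underset{N\to\infty}{\longrightarrow}0 .
\]
The function $\varphi-\mu(\varphi)$ is a limit of such functions $\phi$ in $C^\gamma(K)$ for small $\gamma$. Hence $\Cov(\varphi,\varphi)=0$, and (ii) follows from (H2).
\end{proof}

\begin{thebibliography}{DLVY20}

\bibitem[BKR22]{BKR} J. Bochi, A. Katok and F. Rodriguez Hertz. Flexibility of Lyapunov exponents. \emph{Ergodic Theory Dynam. Systems} 42, 2022.

\bibitem[Bow75]{Bow} R. Bowen. \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. 470, Springer, 1975.

\bibitem[BP07]{BP} L. Barreira and Ya. Pesin. \emph{Nonuniform Hyperbolicity}. Cambridge University Press, 2007.

\bibitem[BW10]{BW} K. Burns and A. Wilkinson. On the ergodicity of partially hyperbolic systems. \emph{Ann. of Math.} 171, 2010.

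\bibitem[CJ22]{CJ} N. Chandramoorthy and M. J\'ez\'equel. Rigorous justification for the space-split sensitivity algorithm to compute linear response in Anosov systems. \emph{Nonlinearity} 35, 2022.

\bibitem[Con92]{Con} G. Contreras. Regularity of topological and metric entropy of hyperbolic flows. \emph{Math. Z.} 210, 1992.

\bibitem[CW22]{CW} N. Chandramoorthy and Q. Wang. Efficient computation of linear response of chaotic attractors with one-dimensional unstable manifolds. \emph{SIAM J. Appl. Dyn. Syst.} 21, 2022.

\bibitem[DLVY20]{DLVY} J. De Simoi, M. Leguil, K. Vinhage and Y. Yang. Entropy rigidity for 3D conservative Anosov flows and dispersing billiards. \emph{Geom. Funct. Anal.} 30, 2020.

\bibitem[Dol04]{Dol} D. Dolgopyat. On differentiability of SRB states for partially hyperbolic systems. \emph{Invent. Math.} 155, 2004.

\bibitem[GL06]{GL} S. Gou\"ezel and C. Liverani. Banach spaces adapted to Anosov systems. \emph{Ergodic Theory Dynam. Systems} 26, 2006.

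\bibitem[Gou07]{Gou} N. Gourmelon. Adapted metrics for dominated splittings. \emph{Ergodic Theory Dynam. Systems} 27, 2007.

\bibitem[HJJ17]{HJJ} H. Hu, M. Jiang and Y. Jiang. Infimum of the metric entropy of volume preserving Anosov systems. \emph{Discrete Contin. Dyn. Syst.} 37, 2017.

\bibitem[Jia21]{J21} M. Jiang. Chaotic hypothesis and the second law of thermodynamics. \emph{Pure Appl. Funct. Anal.} 6, 2021.

\bibitem[Jia24]{J24} M. Jiang. Gradient flow of the Sinai--Ruelle--Bowen entropy. \emph{Comm. Math. Phys.} 405, 2024.

\bibitem[KH95]{KH} A. Katok and B. Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.

\bibitem[KKW91]{KKW} A. Katok, G. Knieper and H. Weiss. Formulas for the derivative and critical points of topological entropy for Anosov and geodesic flows. \emph{Comm. Math. Phys.} 138, 1991.

\bibitem[PP90]{PP} W. Parry and M. Pollicott. \emph{Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics}. Ast\'erisque 187--188, 1990.

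\bibitem[Rat73]{Rat} M. Ratner. The central limit theorem for geodesic flows on $n$-dimensional manifolds of negative curvature. \emph{Israel J. Math.} 16, 1973.

\bibitem[Rue97]{R97} D. Ruelle. Differentiation of SRB states. \emph{Comm. Math. Phys.} 187, 1997. Correction and complements, ibid. 234, 2003.

\bibitem[Rue03]{R03} D. Ruelle. Perturbation theory for Lyapunov exponents of a toral map: extension of a result of Shub and Wilkinson. \emph{Israel J. Math.} 134, 2003.

\bibitem[Sma67]{Sma} S. Smale. Differentiable dynamical systems. \emph{Bull. Amer. Math. Soc.} 73, 1967.

\bibitem[SVV24]{SVV} R. Saghin, P. Valenzuela-Henr\'iquez and C. H. V\'asquez. Regularity with respect to the parameter of Lyapunov exponents for diffeomorphisms with dominated splitting. \emph{Mem. Amer. Math. Soc.} 300, 2024. arXiv:2002.08459.

\bibitem[SW00]{SW} M. Shub and A. Wilkinson. Pathological foliations and removable zero exponents. \emph{Invent. Math.} 139, 2000.

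\end{thebibliography}

\end{document}
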